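# Poles of the Teichmüller TQFT: normal surfaces, domain of holomorphy, and 1-efficient triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The state integrals of the Teichmüller TQFT converge for positive dihedral angles. For a cusped manifold they have to be evaluated on the balanced locus, which need not contain any positive point. Andersen and Kashaev proved that these integrals continue meromorphically in the angles, leaving open when the continuation can be restricted to that locus. We show that the poles lie on explicit hyperplanes labeled by embedded vertex normal and spun-normal surfaces, and that every such vertex does produce a pole. This determines the maximal tube domain of holomorphy exactly. We deduce that the balanced partition function exists for 1-efficient triangulations, with no positivity assumption. In the absence of normal spheres and projective planes, we obtain a necessary and sufficient condition for its existence.

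## 1. Introduction

### 1.1 Motivation

The Teichmüller TQFT of Andersen and Kashaev attaches a state integral to a triangulated pseudo 3-manifold $X$ whose tetrahedra carry the dihedral angles $\pi\alpha$ of ideal hyperbolic tetrahedra. There are two versions:

- The original partition function $Z(\alpha)$ of [AK14] is an integral over real variables on the faces. It requires a homological condition on $X$, called admissibility.
- The partition function $F(\alpha)$ of [AK13] is an integral of Weil–Gel'fand–Zak transforms over circle-valued variables on the edges. It is defined for all $X$.

Both definitions assume that all angles are positive. To describe a cusped manifold, one must also require the total angle around each edge to be $2\pi$. These equations define the *balanced locus* $\mathcal B$. A positive point of $\mathcal B$ is a strict angle structure, and many triangulations have none. A single edge of degree two rules it out.

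The expanded version of [AK13] proves that $Z$ and $F$ extend meromorphically to all complex angles. This gives a balanced partition function only if $\mathcal B$ is not contained in the polar set, and the general criterion offered there for this is again the existence of a positive balanced point. Two questions remain. Where are the poles? For which triangulations does the balanced partition function exist?

### 1.2 Poles from normal surfaces

A normal surface is encoded by the vector $n$ counting its quadrilaterals. It is embedded only if at most one of the three quadrilateral types occurs in each tetrahedron. The vectors of this kind with minimal support are called *vertices*, and there are finitely many. For $F$ we allow all spun-normal surfaces. For $Z$ we allow those whose boundary is rationally null-homologous.

Let $b$ be the quantum parameter and $Q=b+b^{-1}$. In the case of $Z$, our main result, Theorem 4.1, says the following.

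- Every pole lies on a hyperplane $\tfrac Q2\,n\cdot\alpha=-mb-m'b^{-1}$, where $n$ is a vertex and $m,m'\in\mathbb Z_{\ge0}$.
- For every vertex $n$, the function $Z$ has a pole of order exactly one along $n\cdot\alpha=0$.
- The largest tube domain to which $Z$ extends holomorphically is defined by the inequalities $\operatorname{Re}n\cdot\alpha>0$.

The same holds for $F$, except that the hyperplanes of non-closed surfaces may be shifted in the imaginary direction.

The proof writes the weight of a tetrahedron as a rapidly decaying function plus Laplace integrals along three rays of the phase plane, one for each quadrilateral type. When the product of the weights is expanded, each term uses at most one ray per tetrahedron. This is why only embedded surfaces appear.

### 1.3 Balanced partition functions

For a closed normal surface $S$, the linear form $n\cdot\alpha$ equals $-\chi(S)$ on $\mathcal B$. For any other surface it is non-constant on $\mathcal B$. It follows that the balanced partition function exists whenever $X$ is 1-efficient, and that it does not exist if some vertex is a torus or a Klein bottle (Theorem 5.1).

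For a triangulation of a closed 3-manifold, the domain of holomorphy is cut out by the Gauss–Bonnet inequalities for normal cone surfaces (Corollary 5.3).

### 1.4 Comments on related works

The existence of the meromorphic continuation is due to [AK13], where it is deduced from a contour theorem of Rains. Our argument is independent of that proof. To our knowledge, the description of the poles by embedded vertex surfaces, the non-vanishing of the residues, and the resulting criteria are new.

The closest precedent concerns the 3D index. Its defining series converges exactly for 1-efficient triangulations [G16, GHRS15], and it is a sum over normal surfaces [GHHR16]. A meromorphic version of the index was constructed in [GK19].

Continuing an integral by cutting its domain into cones is a classical device; compare the treatment of Mellin transforms in [NP13]. Sections 2 and 3 are known in substance, and we include proofs to fix conventions. The passage between face and edge variables linearizes Kashaev's ratio coordinates and appears in [AK13, Kam26]. The Gauss–Bonnet formula for normal surfaces goes back to Casson; see [LT08].

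### 1.5 Further questions

- We prove that a leading pole occurs for each vertex, but we do not decide which subleading ones do. For this reason we leave undecided the existence of the balanced function when some closed vertex has positive Euler characteristic and none has Euler characteristic zero.
- We treat $X$ without boundary faces, and we take $F$ in the trivial cohomology sector of [AK13]. It would be useful to describe the poles of the boundary amplitudes as well.

### 1.6 Outline of the paper

Section 2 recalls the two state integrals and establishes their Heisenberg symmetries. Section 3 relates these symmetries to normal surfaces. Section 4 proves the main theorem, and Section 5 applies it. Appendix A treats the kernel of the original integral.

## 2. State integrals and their symmetries

### 2.1 General setup

Let $X$ be obtained from $N$ tetrahedra $T$, with ordered vertices $0,1,2,3$ and signs $\epsilon_T=\pm1$, by gluing all faces in pairs by order-preserving maps. The face $\partial_iT$ has sign $(-1)^i\epsilon_T$, and glued faces have opposite signs. Let $M$ be the compact oriented 3-manifold obtained by removing open neighborhoods of the vertices. One calls $X$ *admissible* if $H_2(M;\mathbb Z)=0$.

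A *quad* $q=(T,j)$, with $j=1,2,3$, is the pair formed by the edge $0j$ of $T$ and the opposite edge. We write $q(ij)$ for the quad containing the edge $ij$.

A *shape* is a vector $\alpha\in\mathbb C^{3N}$ with $\alpha_{T,1}+\alpha_{T,2}+\alpha_{T,3}=1$ for all $T$. Shapes form an affine space $\mathcal A$. We denote by $\mathcal A_+$ the subset where all $\operatorname{Re}\alpha_q>0$. For an edge $e$ of $X$, let $\omega_e(\alpha)$ be the sum of the angles at $e$. Then
$$\mathcal B=\{\alpha\in\mathcal A:\ \omega_e(\alpha)=2\text{ for all }e\}.$$

Fix $b$ with $Q=b+b^{-1}>0$. Thus either $b>0$, or $|b|=1$ and $\operatorname{Re}b>0$. We use the notation
$$\mathbf e(x)=e^{2\pi ix},\qquad a_q=\tfrac Q2\alpha_q,\qquad \Lambda_b=\mathbb Z_{\ge0}\,b+\mathbb Z_{\ge0}\,b^{-1}.$$
Non-zero elements of $\Lambda_b$ have positive real part, and only finitely many have real part below a given bound.

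Faddeev's quantum dilogarithm is the meromorphic function defined for $|\operatorname{Im}y|<Q/2$ by
$$\ln\Phi_b(y)=\int_{\mathbb R+i0}\frac{e^{-2iyw}\,dw}{4w\sinh(bw)\sinh(w/b)}.\tag{2.1}$$
We need the following standard properties [AK14]:
$$\Phi_b\big(y-\tfrac{ib}2\big)=(1+e^{2\pi by})\,\Phi_b\big(y+\tfrac{ib}2\big),\qquad \Phi_b(y)\Phi_b(-y)=\Phi_b(0)^2e^{\pi iy^2}.\tag{2.2}$$
The zeros of $\Phi_b$ form the set $-iQ/2-i\Lambda_b$, and the zero at $-iQ/2$ is simple.

The weight of a positive tetrahedron is
$$f_{T,\alpha}(y)=c(\alpha_T)\,\frac{e^{2\pi a_{T,3}y}}{\Phi_b(y+ia_{T,1}-iQ/2)},\tag{2.3}$$
where $c$ is the exponential of a quadratic polynomial [AK18]. For a negative tetrahedron, one evaluates (2.3) at $\bar\alpha$ and takes the complex conjugate. Put $f_\alpha=\bigotimes_Tf_{T,\alpha}$, a function on $\mathbb R^N$.

The original partition function is $Z(\alpha)=K_Z(f_\alpha)$, where
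$$K_Z(f)=\int_{\mathbb R^{\rm faces}}f(y)\prod_T\delta(x_0-x_1+x_2)\,\mathbf e(\epsilon_Tx_0y_T)\,dx,\qquad y_T=x_3-x_2.\tag{2.4}$$
Here $x_i$ denotes the variable on $\partial_iT$.

For a function $u$ on the edges of $T$, set
$$s_T=u_{02}+u_{13}-u_{03}-u_{12},\qquad t_T=u_{02}+u_{13}-u_{01}-u_{23},\qquad \kappa_T(u)=(s_T,\epsilon_Tt_T),$$
and write $\kappa=(\kappa_T)_T$. The compact partition function is $F(\alpha)=K_F(f_\alpha)$, where
$$K_F(f)=\int_{[0,1]^{\rm edges}}\mathsf Wf(\kappa u)\,du,\qquad \mathsf Wf(s,t)=\mathbf e\big(\tfrac12s\cdot t\big)\sum_{m\in\mathbb Z^N}f(s+m)\,\mathbf e(m\cdot t).\tag{2.5}$$
In both cases we omit the level factor, which is a non-zero constant.

### 2.2 Heisenberg operators

Let $P=\mathbb R^N\times\mathbb R^N$, with lattice $P_{\mathbb Z}=\mathbb Z^{2N}$ and symplectic form $\Omega((s,t),(s',t'))=s\cdot t'-t\cdot s'$. The operators
$$U(s,t)f(y)=\mathbf e\big(t\cdot(y+s/2)\big)f(y+s)$$
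satisfy
$$U(v)U(w)=\mathbf e\big(\tfrac12\Omega(v,w)\big)U(v+w)=\mathbf e\big(\Omega(v,w)\big)U(w)U(v).\tag{2.6}$$
For real $v$ and Schwartz $f$, each Schwartz seminorm of $U(v)f$ grows at most polynomially in $v$. On analytic functions we also use complex $v$.

In the coordinate plane of $T$, introduce the vectors
$$d_{T,1}=(0,\epsilon_T),\qquad d_{T,2}=(-1,-\epsilon_T),\qquad d_{T,3}=(1,0).$$
Their sum is zero, and $\kappa_T(u)=-\sum_{i<j}u_{ij}d_{q(ij)}$.

Define an affine isomorphism $z:\mathcal A\to P\otimes\mathbb C$ by
$$\Omega(z(\alpha),d_q)=i(a_q-Q/6).\tag{2.7}$$
Real translations of $z$ correspond to imaginary translations of $\alpha$. If $f^\circ$ is the weight with all $\alpha_q=1/3$, then (2.3) gives
$$f_\alpha=\tilde c(\alpha)\,U(z(\alpha))f^\circ,\tag{2.8}$$
where $\tilde c$ is entire and nowhere zero.

### 2.3 Invariance of the kernels

A function $u$ on the edges of $T$ assigns to each face $(i<j<k)$ the two numbers $A=u_{ik}-u_{jk}$ and $B=u_{ik}-u_{ij}$. Write $A_i,B_i$ for their values on $\partial_iT$. Direct substitution gives
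$$A_0-A_1+A_2=B_1-B_2+B_3=0,\qquad A_3-A_2=B_0-B_1=s_T,\qquad A_0+B_3=t_T.\tag{2.9}$$
Consequently, whenever $x_0-x_1+x_2=0$,
$$\sum_i(-1)^iB_ix_i=s_Tx_0-B_3(x_3-x_2).\tag{2.10}$$

Let $\mathcal C$ be the space of families $(u^T)_T$, each $u^T$ taken modulo constants, for which $A$ and $B$ agree on the two sides of every face. A function on the edges of $X$ defines such a family. We obtain rational subspaces
$$\mathcal E=\kappa(\mathbb R^{\rm edges})\ \subset\ \mathcal L=\kappa(\mathcal C)\ \subset\ P.$$

Take $u,u'\in\mathcal C$ and put $x_i=A_i'$ in (2.10). Multiply by $\epsilon_T$ and sum over $T$. The left sides cancel face by face, so
$$\sum_T\epsilon_Ts'_Tt_T=\sum_T\epsilon_T(s_TA_0'+s'_TA_0).\tag{2.11}$$
The right side is symmetric in $u,u'$. Hence $\mathcal L$ and $\mathcal E$ are isotropic.

**Definition 2.1.** Let $I\subset P$ be a rational isotropic subspace. A tempered distribution $K$ on $\mathbb R^N$ has *type* $I$ if
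$$K\circ U(w)=K\quad(w\in I),\qquad K\circ U(\ell)=\sigma(\ell)K\quad(\ell\in I^\perp\cap P_{\mathbb Z}),$$
for some signs $\sigma(\ell)=\pm1$.

**Proposition 2.2.** *(a) $K_F$ has type $\mathcal E$.*

*(b) If $X$ is admissible, then $\mathcal L^\perp=\mathcal L$, and $K_Z$ is a non-zero tempered distribution of type $\mathcal L$.*

*Proof.* We have $\mathsf Wf(v)=\sum_m(U(v)f)(m)$. For $\ell=(s,t)\in P_{\mathbb Z}$, put $\sigma(\ell)=(-1)^{s\cdot t}$. Then (2.6) gives
$$\mathsf W(U(w)f)(v)=\mathbf e\big(\tfrac12\Omega(v,w)\big)\mathsf Wf(v+w),\qquad \mathsf W(U(\ell)f)(v)=\sigma(\ell)\,\mathbf e(\Omega(v,\ell))\,\mathsf Wf(v).$$
By (2.11) with $u'=u$, we have $\sigma(\kappa u)=1$ for integral $u$. Since $\mathcal E$ is isotropic, the two identities show that the integrand of (2.5) is periodic in $u$. The first identity then gives invariance under $\mathcal E$. The second gives the required property for $\ell\in\mathcal E^\perp\cap P_{\mathbb Z}$. This proves (a). Part (b) is proved in Appendix A. $\square$

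## 3. Normal surfaces

### 3.1 Vertex solutions

We identify a quad with the normal quadrilateral disjoint from its two edges. A set $J$ of quads is *compatible* if it contains at most one quad of each tetrahedron. For $r\in\mathbb R^{3N}$, put
$$\xi(r)=\sum_qr_qd_q\in P.$$
If $J$ is compatible, then $\xi$ maps $\mathbb R^J$ injectively onto an isotropic subspace. Given $I$, set
$$V_J=\{r\in\mathbb R^J:\ \xi(r)\in I^\perp\}.$$

**Definition 3.1.** An *$I$-solution* is a non-zero vector $n\ge0$ with compatible support and $\xi(n)\in I^\perp$. An *$I$-vertex* is a primitive integral $I$-solution whose support is minimal among all $I$-solutions.

If an $I$-solution $n$ has minimal support $J$, then
$$V_J=\mathbb Rn.\tag{3.1}$$
Otherwise we could move $n$ inside $V_J$ until some, but not all, coordinates vanish. The extreme rays of the rational cone $V_J\cap\mathbb R^J_{\ge0}$ are spanned by its vectors of minimal support, hence by $I$-vertices.

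### 3.2 Closed surfaces

We call a solution $n$ *closed* if $\xi(n)\in\mathcal E$.

**Lemma 3.2.** *An integral vector $n\ge0$ with compatible support counts the quadrilaterals of a closed embedded normal surface $S$ if and only if $\xi(n)\in\mathcal E$. In this case*
$$n\cdot\alpha=-\chi_\alpha(S),\qquad \chi_\alpha(S):=\chi(S)-\sum_e|S\cap e|\Big(1-\frac{\omega_e(\alpha)}2\Big).\tag{3.2}$$
*A closed $I$-vertex, for $I=\mathcal E$ or $\mathcal L$, is represented by a connected surface $S_n$ that is not a vertex link.*

*Proof.* Suppose $S$ has $\tau_i$ triangles at the corner $i$ of $T$, and let $|n_T|$ be its number of quadrilaterals in $T$. It meets the edge $ij$ in
$$w_{ij}=\tau_i+\tau_j+|n_T|-n_{q(ij)}\tag{3.3}$$
points. Since $\sum_jd_{T,j}=0$, we get $\kappa(w)=2\xi(n)$.

Conversely, suppose $2\xi(n)=\kappa(w)$ for some $w\in\mathbb R^{\rm edges}$. The kernel of $\kappa_T$ consists of the functions $\tau_i+\tau_j$, so (3.3) determines real numbers $\tau_i$ in each tetrahedron. The number of arcs at the corner $i$ of a face $ijk$ is
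$$\tau_i+n_{q(jk)}=\tfrac12(w_{ij}+w_{ik}-w_{jk}).$$
This is the same on both sides of the face, so the matching equations hold. They also show that all triangle coordinates in one vertex link are congruent modulo $\mathbb Z$. Adding a real multiple of each link makes them non-negative integers with minimum zero. We obtain a closed embedded surface with no vertex-linking component.

If $n$ is a vertex, the quadrilateral vector of each component is a positive multiple of $n$ by (3.1). Primitivity of $n$ forces the surface to be connected.

Finally, give each corner of a normal disc the corresponding angle. In units of $\pi$, a triangle has angle sum $1$ and a quadrilateral of type $q$ has angle sum $2-2\alpha_q$. Therefore
$$\sum_ew_e\omega_e=\#\text{triangles}+2\,\#\text{quadrilaterals}-2n\cdot\alpha.$$
Comparing with $2\chi(S)=2\sum_ew_e-\#\text{triangles}-2\,\#\text{quadrilaterals}$ gives (3.2). $\square$

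**Remark 3.3.** The following interpretation is not needed for the proofs. Since $\Omega(d_{T,j},d_{T,j+1})=\epsilon_T$, the condition $\xi(n)\in\mathcal E^\perp$ is Tollefson's system of quadrilateral matching equations [To98]. Integral $\mathcal E$-solutions are therefore the embedded spun-normal surfaces [Ti08].

The boundary of such a surface is dual to the class in $H^1(\partial M;\mathbb R)$ that obstructs the choice of triangle coordinates. Solving (3.3) with $w\in\mathcal C$ shows that $\xi(n)\in\mathcal L$ precisely when this class extends over $M$. Thus, for admissible $X$, integral $\mathcal L$-solutions are the surfaces with rationally null-homologous boundary.

## 4. Singularities of the partition function

### 4.1 Statement and a first example

Let $K$ have type $I$. For an $I$-vertex $n$, put
$$\Theta_n=\begin{cases}\{0\},&\xi(n)\in I,\\ \{\theta\in\mathbb R:\ \mathbf e(\theta)=\sigma(\xi(n))\},&\text{otherwise}.\end{cases}$$
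For $K_Z$ we always have $\Theta_n=\{0\}$. For $K_F$ this holds for closed vertices, and otherwise $\Theta_n$ is $\mathbb Z$ or $\frac12+\mathbb Z$.

**Theorem 4.1.** *Let $K\ne0$ have type $I$, and put $\mathcal K(\alpha)=K(f_\alpha)$ for $\alpha\in\mathcal A_+$.*

1. *$\mathcal K$ extends meromorphically to $\mathcal A$. Its poles lie on the locally finite family of hyperplanes*
$$n\cdot(a+\mu)=i\theta,\qquad n\text{ an }I\text{-vertex},\quad\mu\in\Lambda_b^{3N},\quad\theta\in\Theta_n.\tag{4.1}$$
2. *For every $I$-vertex $n$ there is a $\theta\in\Theta_n$ such that $\mathcal K$ has a pole of order exactly one along $n\cdot a=i\theta$.*
3. *Call an open subset of $\mathcal A$ a tube if it is invariant under imaginary translations. The largest connected tube containing $\mathcal A_+$ on which $\mathcal K$ is holomorphic is*
$$\mathcal D=\{\alpha:\ \operatorname{Re}n\cdot\alpha>0\text{ for all }I\text{-vertices }n\}.$$

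By Proposition 2.2, the theorem applies to $Z$ with $I=\mathcal L$. It applies to $F$ with $I=\mathcal E$, unless $F$ vanishes identically.

**Example 4.2.** Take one positive tetrahedron and glue $\partial_0T$ to $\partial_3T$ and $\partial_1T$ to $\partial_2T$. Then $K_Z(f)=\int f(y)\,dy$ and $\mathcal L=\mathbb Rd_3$. The only vertex is a single quadrilateral of type 3, so (4.1) reads $a_3\in-\Lambda_b$. Up to a nowhere vanishing factor, $Z$ is known to equal $1/\Phi_b(ia_3-iQ/2)$ [AK13]. In this case all the hyperplanes (4.1) are polar.

### 4.2 Decomposition of the tetrahedral weight

Let $\mathcal S_R$ be the space of functions that are holomorphic in the strip $|\operatorname{Im}y|<R+1$ and are $O(e^{-2\pi(R+1)|\operatorname{Re}y|})$ there. For $\rho\in\mathcal S_R$, Cauchy's estimates show that $z\mapsto U(z)\rho$ is a holomorphic map from $\{|\operatorname{Im}z|_\infty<R\}$ to the Schwartz space $\mathcal S(\mathbb R)$. By a *Gaussian* we mean the exponential of a quadratic polynomial whose leading coefficient has negative real part.

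**Lemma 4.3.** *Fix $T$ and $R>Q$. There are finitely many functions $\rho_0,\rho_{q,\mu,k}\in\mathcal S_R$, where $q$ is a quad of $T$, $\mu\in\Lambda_b$ and $k\in\mathbb Z_{\ge0}$, such that for $\alpha\in\mathcal A_+$*
$$U(z_T)f_T^\circ=U(z_T)\rho_0+\sum_{q,\mu,k}\int_0^\infty r^ke^{-2\pi(a_q+\mu)r}\,U(rd_q)U(z_T)\rho_{q,\mu,k}\,dr.\tag{4.2}$$
*For each $q$, exactly one term has $\mu=0$. In that term $k=0$, and $\gamma_q:=\rho_{q,0,0}$ is a Gaussian.*

*Proof.* Complex conjugation changes $U(s,t)$ into $U(s,-t)$ and preserves $\Lambda_b$. We may therefore assume $\epsilon_T=1$. Write $\lambda=Q/6+\mu$.

Let $\operatorname{Re}y\to-\infty$ and move the contour in (2.1) upwards. The poles at $\pi imb^{\pm1}$, $m\ge1$, contribute polynomials in $y$ times $e^{2\pi mb^{\pm1}y}$. Exponentiating, we obtain expansions of $\Phi_b^{\pm1}$ to any exponential order, uniformly in closed substrips of $|\operatorname{Im}y|<Q/2$.

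The first identity in (2.2) extends these expansions to every horizontal strip, since $\operatorname{Re}b<Q$. The second transfers them to $\operatorname{Re}y\to+\infty$. Hence, uniformly in horizontal strips and to any exponential order,
$$f^\circ_T(y)\sim\sum_{\mu\in\Lambda_b}p_\mu(y)e^{2\pi\lambda y}\quad(\operatorname{Re}y\to-\infty),\qquad f^\circ_T(y)\sim e^{-\pi iy^2}\sum_{\mu\in\Lambda_b}\tilde p_\mu(y)e^{-2\pi\lambda y}\quad(\operatorname{Re}y\to+\infty).$$
Here $p_\mu,\tilde p_\mu$ are polynomials, and $p_0,\tilde p_0$ are non-zero constants. The poles of $f_T^\circ$ are at $y=-i\lambda$, and the one with $\mu=0$ is simple.

The entire function $E(y)=\int_0^\infty e^{-\pi(y+r)^2}dr$ tends to $1$ on the left and to $0$ on the right. In horizontal strips it does so faster than any exponential. Subtract from $f_T^\circ$ sufficiently many of the functions
$$p_\mu(y)e^{2\pi\lambda y}E(y),\qquad e^{-\pi iy^2}\tilde p_\mu(y)e^{-2\pi\lambda y}E(-y).$$
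Subtract also a linear combination of the functions $e^{-\pi y^2}(y+i\lambda)^{-k-1}$ that removes all poles in $|\operatorname{Im}y|\le R+1$. The remainder $\rho_0$ belongs to $\mathcal S_R$.

The three one-parameter groups act by
$$U(rd_3)h=h(y+r),\qquad U(rd_2)\big[e^{-\pi iy^2}h\big]=e^{-\pi iy^2}h(y-r),\qquad U(rd_1)h=\mathbf e(ry)h.$$
For the first kind of subtracted function, we have
$$p_\mu(y)e^{2\pi\lambda y}E(y)=\int_0^\infty e^{-2\pi\lambda r}\,p_\mu\big((y+r)-r\big)\,e^{2\pi\lambda(y+r)-\pi(y+r)^2}dr.$$
Expanding the polynomial in $y+r$ and $r$ gives integrals along $d_3$ of the required form. The second kind is treated in the same way along $d_2$. For the third kind, use
$$\frac{e^{-\pi y^2}}{(y+i\lambda)^{k+1}}=\frac{(-2\pi i)^{k+1}}{k!}\int_0^\infty r^ke^{-2\pi\lambda r}\,\mathbf e(ry)\,e^{-\pi y^2}dr.$$

This proves (4.2) at $z_T=0$, including the assertion about $\mu=0$. Equations (2.6) and (2.7) give it for real $z_T$. For fixed real $y$, both sides are holomorphic on $\mathcal A_+$, so it holds throughout $\mathcal A_+$. $\square$

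Each integral in (4.2) converges in $\mathcal S(\mathbb R)$, holomorphically in $z_T$, as long as $\operatorname{Re}(a_q+\mu)>0$ and $|\operatorname{Im}z_T|_\infty<R$. In particular, $\mathcal K$ is holomorphic on $\mathcal A_+$.

### 4.3 Decay of matrix coefficients

Fix a compatible set $J$ and a basis $\{v_l\}$ of $I$ with $|v_l|_\infty\le1$. Among the forms $r\mapsto\Omega(v_l,\xi(r))$ on $\mathbb R^J$, choose a maximal independent set. It defines a surjection $p:\mathbb R^J\to\mathbb R^m$ with kernel $V_J$. For $\psi\in\mathcal S(\mathbb R^N)$, put
$$G_\psi(r)=K\big(U(\xi(r))\psi\big),\qquad r\in\mathbb R^J.$$

**Lemma 4.4.** *(a) If $n\in V_J\cap\mathbb Z^J$, then $G_\psi(r+n)=\sigma(\xi(n))G_\psi(r)$. If $\xi(n)\in I$, then $G_\psi$ is constant in the direction $n$.*

*(b) For every $k$ there is a continuous seminorm $\|\cdot\|_k$ on $\mathcal S(\mathbb R^N)$ such that $|G_\psi(r)|\le\|\psi\|_k(1+|p(r)|)^{-k}$.*

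*(c) If $\rho$ is a tensor product of elements of $\mathcal S_R$, then for some $k_0$*
$$|G_{U(z)\rho}(r)|\le C(1+|r|)^{k_0}e^{-\pi R|p(r)|_\infty},$$
*locally uniformly for $|\operatorname{Im}z|_\infty<R/2$.*

*Proof.* The map $r\mapsto U(\xi(r))$ is a homomorphism, so (a) follows from Definition 2.1.

Since $K$ is tempered, $|G_\psi(r)|\le\|\psi\|(1+|r|)^{k_0}$ for some seminorm and some $k_0$. For $v\in I$, invariance and (2.6) give
$$G_\psi(r)=\mathbf e\big(\Omega(v,\xi(r))\big)\,G_{U(v)\psi}(r).\tag{4.3}$$
Differentiate at $v=0$. We find that multiplying $G_\psi$ by a component of $p(r)$ amounts to applying a continuous operator on $\mathcal S(\mathbb R^N)$ to $\psi$. Thus $|p(r)|^k|G_\psi(r)|$ obeys a bound of the same form, with the same exponent $k_0$, for every $k$. As $V_J$ is rational, (a) allows us to assume $|r|\le C(1+|p(r)|)$. This proves (b).

For $\psi=U(z)\rho$, the identity (4.3) continues holomorphically to $v\in I\otimes\mathbb C$ with $|\operatorname{Im}(z+v)|_\infty<R$. Taking $v=\pm\frac{iR}2v_l$ gives (c). $\square$

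### 4.4 Location of the poles

*Proof of Theorem 4.1(1).* Fix a large $R$, insert (4.2) for every tetrahedron, and expand the tensor product. On $\mathcal A_+$, the function $\mathcal K/\tilde c$ becomes a finite sum of terms
$$\int_{\mathbb R^J_{\ge0}}r^k\,e^{-2\pi(a+\mu)\cdot r}\,G_{U(z)\rho}(r)\,dr.\tag{4.4}$$
Here $J$ is compatible, $r^k$ is a monomial, $\mu\in\Lambda_b^J$, and $\rho$ is a tensor product of elements of $\mathcal S_R$.

*Step 1 (subdivision).* For each closed orthant $O\subset\mathbb R^m$, consider the pointed cone $C_O=\mathbb R^J_{\ge0}\cap p^{-1}(O)$. These cones cover $\mathbb R^J_{\ge0}$ and overlap in sets of measure zero. Subdivide each full-dimensional $C_O$ into simplicial cones, using only its extreme rays.

The cone $V_J\cap\mathbb R^J_{\ge0}$ is a face of $C_O$. Hence the generators of a simplicial cone that lie in $V_J$ may be taken to be $I$-vertices $n_1,\dots,n_h$. The other generators $g_l$ satisfy $p(g_l)\in O\setminus\{0\}$. For $r=\sum\tau_jn_j+\sum s_lg_l$ with $\tau_j,s_l\ge0$, it follows that
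$$|p(r)|_\infty\ge c_0\sum_l s_l.\tag{4.5}$$
The subdivisions and the constant $c_0>0$ do not depend on $R$.

*Step 2 (vertex directions).* Expand $r^k$ in the coordinates $\tau_j,s_l$. Consider the integration over one coordinate $\tau$, corresponding to a vertex $n$, and put $\beta=n\cdot(a+\mu)$.

If $\xi(n)\in I$, then $G=G_{U(z)\rho}$ is independent of $\tau$. The integral of $\tau^je^{-2\pi\beta\tau}$ contributes the factor $j!\,(2\pi\beta)^{-j-1}$.

Otherwise, Lemma 4.4(a) gives
$$\int_0^\infty\tau^je^{-2\pi\beta\tau}G\,d\tau=\Big(-\frac1{2\pi}\frac{\partial}{\partial\beta}\Big)^j\left[\frac1{1-\sigma(\xi(n))e^{-2\pi\beta}}\int_0^1e^{-2\pi\beta\tau}G\,d\tau\right],$$
where $G$ is held fixed in the differentiation.

In both cases the explicit factors are meromorphic in $\beta$, with poles only in $i\Theta_n$.

*Step 3 (remaining directions).* We are left with integrals over $\tau_j\in[0,1]$ and $s_l\ge0$. Since $\operatorname{Re}\mu\ge0$, Lemma 4.4(c) and (4.5) bound their integrands, locally uniformly in $\alpha$, by a polynomial in $s$ times
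$$\exp\Big(\big(C_0|\operatorname{Re}a|-\pi Rc_0\big)\sum_ls_l\Big).$$
The constant $C_0$ is independent of $R$. For large $R$, these integrals are therefore holomorphic on a tube $|\operatorname{Re}a|<c_1R$, with $c_1>0$ independent of $R$.

These convex tubes contain $\mathcal A_+$ and exhaust $\mathcal A$ as $R\to\infty$. The continuations agree by the identity theorem, and their poles lie on (4.1). The family (4.1) is locally finite because there are finitely many vertices and $\Lambda_b+i\Theta_n$ has no accumulation point. $\square$

### 4.5 Non-vanishing of the residues

*Proof of Theorem 4.1(2).* Let $n$ be a vertex with support $J$. Write $P=P_1\oplus P_2$, where $P_1$ corresponds to the tetrahedra meeting $J$.

Choose a real shape $\alpha^*$ with $\alpha^*_q=0$ for $q\in J$ and $\alpha^*_q>0$ otherwise. This is possible because $J$ is compatible. We study $\mathcal K$ near the points
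$$z=z(\alpha^*)+w,\qquad w\in P,\qquad\theta:=-\Omega(w,\xi(n))\in\Theta_n.\tag{4.6}$$
At such a point $a_q=a_q^*-i\Omega(w,d_q)$, so it lies on the hyperplane $H_\theta=\{n\cdot a=i\theta\}$.

Suppose a hyperplane (4.1), with data $n'$ and $\mu$, passes through this point. Taking real parts shows that $\operatorname{supp}n'\subset J$ and $n'\cdot\mu=0$. By (3.1), $n'=n$. Hence $H_\theta$ is the only possible polar hyperplane near the point.

*Step 1 (isolating the singular term).* Apply Lemma 4.3 only in the tetrahedra meeting $J$. In each of them, separate the term with $q\in J$ and $\mu=0$. The sum of the other terms is a holomorphic Schwartz-valued function near (4.6). So is the full weight of any tetrahedron not meeting $J$. On the nearby part of $\mathcal A_+$ we thus have
$$\frac{\mathcal K}{\tilde c}=\sum_{J'\subset J}\int_{\mathbb R^{J'}_{\ge0}}e^{-2\pi a\cdot r}\,G_{\psi_{J'}(z)}(r)\,dr,$$
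where each $\psi_{J'}$ is holomorphic near (4.6), and
$$\psi_J(z)=U(z)\Big(\bigotimes_{q\in J}\gamma_q\otimes\bigotimes_{T\text{ not meeting }J}f^\circ_T\Big).$$
For $J'\ne J$ we have $V_{J'}=0$. By Lemma 4.4(b), those terms stay bounded.

*Step 2 (computing the residue).* Approach the point (4.6) from inside $\mathcal A_+$ as follows. Add $\delta>0$ to $a_q$ for each $q\in J$, and subtract $\delta/2$ from the other two coordinates of the same tetrahedron. Let $z_\delta$ be the resulting point. The term $J'=J$ becomes
$$\int_{\mathbb R^J_{\ge0}}e^{-2\pi\delta|r|_1}h_\delta(r)\,dr,\qquad h_\delta(r)=\mathbf e\big(\Omega(w,\xi(r))\big)\,G_{\psi_J(z_\delta)}(r).$$
By Lemma 4.4(a) and the choice of $\theta$, the function $h_\delta$ descends to $\mathbb R^J/\mathbb Zn$. By Lemma 4.4(b) and (3.1), it converges to $h_0$ in $L^1(\mathbb R^J/\mathbb Zn)$.

All coordinates of $n$ in $J$ are positive. Therefore each coset $r+\mathbb Zn$ meets the orthant in a set $\hat r+\mathbb Z_{\ge0}n$. Summing the geometric series, we rewrite our term as
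$$\frac1{1-e^{-2\pi\delta|n|_1}}\int_{\mathbb R^J/\mathbb Zn}e^{-2\pi\delta|\hat r|_1}h_\delta(r)\,dr.$$
By dominated convergence and (2.6), $\delta\mathcal K$ tends as $\delta\to0$ to a non-zero constant times
$$\mathcal R_w(\psi^*),\qquad\text{where}\quad\mathcal R_w(\psi)=\int_{\mathbb R^J/\mathbb Zn}K\big(U(w)U(\xi(r))\psi\big)\,dr,\quad\psi^*=\psi_J(z(\alpha^*)).\tag{4.7}$$

For fixed $\theta$, the points (4.6) form a totally real affine subspace of maximal dimension in $H_\theta$. The leading coefficient of a pole of order at least two would vanish on this subspace, and hence identically. So the pole has order at most one. It remains to show that (4.7) is non-zero for some $w$ allowed by (4.6).

*Step 3 (non-vanishing).* Suppose that (4.7) always vanishes. Fix an allowed $w_1\in P_1$. By Lemma 4.4(b), $\mathcal R_{w_1}$ is a tempered distribution. It is invariant under $U(rd_q)$ for all $q\in J$ and $r\in\mathbb R$.

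Each of these groups acts on one variable, by modulations, by translations, or by translations conjugated by $e^{\pm\pi iy^2}$. Consequently
$$\mathcal R_{w_1}=\Big(\bigotimes_{q\in J}\eta_q\Big)\otimes\mathcal R',$$
where each $\eta_q$ is one of $\delta(y)$, $1$, $e^{\pm\pi iy^2}$, and $\mathcal R'$ is a tempered distribution in the remaining variables.

The function $\psi^*$ is a product of Gaussians in the variables of $P_1$ and a non-zero Schwartz function $\phi$ in the remaining variables. No $\eta_q$ annihilates a Gaussian. Our assumption, applied to $w=w_1+w_2$, therefore gives
$$\mathcal R'(U(w_2)\phi)=0\qquad\text{for all }w_2\in P_2.$$
The short-time Fourier transform with a non-zero Schwartz window is injective on tempered distributions [Gr01, §11.2]. Hence $\mathcal R'=0$, and so $\mathcal R_{w_1}=0$. If $P_2=0$, this conclusion is immediate.

For any Schwartz function $\psi$ we now obtain
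$$0=\mathcal R_{w_1}\big(U(-w_1)\psi\big)=\int_{\mathbb R^J/\mathbb Zn}\mathbf e\big(\Omega(w_1,\xi(r))\big)\,G_\psi(r)\,dr.$$
As $w_1$ varies, $\Omega(w_1,\xi(\cdot))$ runs through all linear forms on $\mathbb R^J$ whose value on $n$ lies in $-\Theta_n$.

If $\xi(n)\notin I$, these integrals make up the whole Fourier transform of the quasi-periodic function $G_\psi$. If $\xi(n)\in I$, the missing Fourier modes vanish because $G_\psi$ is constant along $n$. In either case $G_\psi=0$. Setting $r=0$ gives $K(\psi)=0$ for all $\psi$, a contradiction. $\square$

*Proof of Theorem 4.1(3).* No hyperplane (4.1) meets $\mathcal D$, so $\mathcal K$ is holomorphic there. A connected tube that contains $\mathcal A_+$ and is not contained in $\mathcal D$ has a point with $\operatorname{Re}n\cdot\alpha=0$ for some vertex $n$. Since $\xi(n)\ne0$, the form $n\cdot\alpha$ is non-constant. An imaginary translate of this point therefore lies on the polar hyperplane provided by part (2). $\square$

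## 5. Applications

Throughout this section, $(\mathcal K,I)$ is either $(Z,\mathcal L)$ with $X$ admissible, or $(F,\mathcal E)$ with $F\not\equiv0$.

### 5.1 Restriction to the balanced locus

Assume that $\mathcal B\ne\emptyset$, which holds when all vertex links are tori [LT08]. Following [AK13], we say that the balanced partition function *exists* if $\mathcal B$ is not contained in the polar set of $\mathcal K$. It is then the meromorphic function $\mathcal K|_{\mathcal B}$.

Recall that $X$ is *1-efficient* if its only connected closed embedded normal surfaces with $\chi\ge0$ are vertex-linking tori [GHRS15].

**Theorem 5.1.**

1. *If $\chi(S_n)<0$ for every closed $I$-vertex $n$, then the balanced partition function exists. In particular, it exists whenever $X$ is 1-efficient. If in addition all $I$-vertices are closed, it is entire on $\mathcal B$.*
2. *If $\chi(S_n)=0$ for some closed $I$-vertex $n$, then it does not exist.*
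3. *If $X$ contains no normal sphere or projective plane, then it exists if and only if no closed $I$-vertex is a torus or a Klein bottle.*

*Proof.* By (2.7), the linear part of $\omega_e$ is a non-zero multiple of $\Omega(z,\kappa(\mathbf 1_e))$. In the coordinate $z$, the direction space of $\mathcal B$ is therefore $\mathcal E^\perp\otimes\mathbb C$. Likewise, the linear part of $n\cdot a$ is $-i\Omega(z,\xi(n))$. Hence $n\cdot a$ is constant on $\mathcal B$ if and only if $\xi(n)\in\mathcal E$. In that case Lemma 3.2 gives
$$n\cdot a=-\tfrac Q2\chi(S_n)\quad\text{on }\mathcal B.$$

If $n$ is not closed, its hyperplanes (4.1) meet $\mathcal B$ in proper affine subspaces. If $n$ is closed and $\chi(S_n)<0$, they miss $\mathcal B$ altogether. A locally finite family of proper affine subspaces cannot cover $\mathcal B$, which proves the criterion in (1) and the statement about entire functions. The 1-efficient case follows because $S_n$ is connected and is not a vertex link.

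If $n$ is closed and $\chi(S_n)=0$, then $\mathcal B\subset\{n\cdot a=0\}$. Since $\Theta_n=\{0\}$, this hyperplane is polar by Theorem 4.1(2). This proves (2). Part (3) follows from (1) and (2). $\square$

**Example 5.2.** The trefoil complement is obtained from two positive tetrahedra by gluing $\partial_iT_1$ to $\partial_{3-i}T_2$. Its two edges have degrees $2$ and $10$. The balancing condition is $\alpha_{T_1,3}+\alpha_{T_2,3}=2$, which has no positive solution. Formula (2.4) gives
$$K_Z(f)=\int_{\mathbb R^2}f(y)\,\mathbf e\big(-(y_1-y_2)^2\big)\,dy,\qquad\mathcal L=\{t_2=-t_1=2(s_1-s_2)\}.$$
Checking the possible pairs of quads, one finds a single vertex, with $\xi(n)=d_{T_1,3}+d_{T_2,3}$. It is closed and has $\chi=-2$. The maximal tube of holomorphy of $Z$ is thus the half-space $\operatorname{Re}(\alpha_{T_1,3}+\alpha_{T_2,3})>0$. It contains the whole balanced locus.

### 5.2 Closed cone manifolds

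When $X$ is a closed 3-manifold, a shape prescribes the cone angles $\pi\omega_e$ along its edges. The quantity $\chi_\alpha(S)$ in (3.2) is then the Euler characteristic of $S$ as a cone surface.

**Corollary 5.3.** *Let $X$ be a closed 3-manifold. Then every $I$-vertex is closed, and $\mathcal K$ has a simple pole along each hyperplane $\chi_\alpha(S_n)=0$. Its maximal tube of holomorphy consists of the shapes for which $\operatorname{Re}\chi_\alpha(S)<0$ for every connected embedded normal surface $S$ other than a vertex link.*

*Proof.* The proof of Lemma 3.2, with $n=0$, identifies the kernel of $\kappa$ on $\mathbb R^{\rm edges}$ with the functions on the vertices of $X$. Since $\chi(X)=0$, we get
$$\dim\mathcal E=\#\text{edges}-\#\text{vertices}=N.$$
Thus $\mathcal E=\mathcal L=\mathcal E^\perp$, and all solutions are closed. The quadrilateral vector of any surface $S$ as in the statement is a non-zero, non-negative combination of vertices. The assertions now follow from Theorem 4.1 and (3.2). $\square$

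## Appendix A. Proof of Proposition 2.2(b)

Let $X^0$ be the vertex set of $X$. Admissibility and Lefschetz duality give
$$Z^1(X;\mathbb R)=H^1(X,X^0;\mathbb R)=H^1(M,\partial M;\mathbb R)=H_2(M;\mathbb R)=0.\tag{A.1}$$

*Step 1 ($\mathcal L$ is Lagrangian).* An element of $\mathcal C\cap\ker\kappa$ has the form $u^T_{ij}=\tau_i+\tau_j$ in each tetrahedron. On a face $(i<j<k)$ it gives $A=\tau_i-\tau_j$ and $B=\tau_k-\tau_j$. The matching conditions say that the differences $\tau_j-\tau_i$ define a 1-cocycle on $X$. By (A.1), $\kappa$ is injective on $\mathcal C$.

The space $\mathcal C$ is defined by $4N$ equations in $5N$ unknowns, so $\dim\mathcal L\ge N$. As $\mathcal L$ is isotropic, $\mathcal L^\perp=\mathcal L$.

*Step 2 (the integral is defined and non-zero).* Let $Y\subset\mathbb R^{\rm faces}$ be the common kernel of the $N$ forms $x_0-x_1+x_2$. Let $\Psi=\sum_T\epsilon_Tx_0y_T$ be the phase of (2.4), restricted to $Y$. We claim that these $N$ forms are independent, and that $\ker y\cap\operatorname{rad}\Psi=0$ in $Y$.

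If either assertion fails, there is a non-zero pair $(A,m)\in Y\times\mathbb R^N$ with $y(A)=0$ and
$$\sum_T\epsilon_T\big[m_T(x_0-x_1+x_2)+A_0(x_3-x_2)\big]=0\qquad\text{for all }x\in\mathbb R^{\rm faces}.$$
This identity says that the numbers $(B_0,B_1,B_2,B_3)=(m_T,\,m_T,\,m_T-A_0,\,-A_0)$ agree across the faces. The values $A_i,B_i$ are those of $u_{ij}=\tau_i+\tau_j$, where
$$\tau_0-\tau_1=A_3,\qquad\tau_1-\tau_2=A_0,\qquad\tau_3-\tau_2=m_T.$$
Step 1 now gives $(A,m)=0$, which proves the claim.

Up to a positive Jacobian, (2.4) is therefore the oscillatory integral $\int_Y\mathbf e(\Psi(x))f(y(x))\,dx$. Write $\ker y=Y_1\oplus Y_2$, where $Y_2$ is the radical of $\Psi|_{\ker y}$. Choose a complement $Y_3$ to $\ker y$ that is $\Psi$-orthogonal to $Y_1$.

Integration over $Y_1$ gives a non-zero Fresnel constant. Integration over $Y_2$ gives delta functions of linear forms on $Y_3$, and these forms are independent by the claim. Since $y$ embeds $Y_3$ in $\mathbb R^N$, the distribution $K_Z$ is a non-zero multiple of Lebesgue measure on a subspace, times a quadratic phase. In particular it is tempered.

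*Step 3 (invariance).* Let $u\in\mathcal C$, with face values $A,B$. Translate the variables of (2.4) by $A\in Y$, and insert the factor
$$\prod_T\mathbf e\Big(-\epsilon_T\sum_i(-1)^iB_i\big(x_i+\tfrac12A_i\big)\Big).$$
This factor equals $1$, because the two contributions of each face cancel.

By (2.9) and (2.10), the argument $y_T$ of $f$ becomes $y_T+s_T$, and the phase of $T$ becomes $\epsilon_T$ times
$$(x_0+A_0)(y_T+s_T)-s_T\big(x_0+\tfrac12A_0\big)+B_3\big(y_T+\tfrac12s_T\big)=x_0y_T+t_T\big(y_T+\tfrac12s_T\big).$$
Thus $K_Z(f)=K_Z(U(\kappa u)f)$. Since $\mathcal L^\perp=\mathcal L$, both conditions of Definition 2.1 hold, with $\sigma=1$. $\square$
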